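\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wH}{\widehat{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Superlinear HJ equations in dynamic random environments]
{Stochastic homogenization of degenerate viscous Hamilton--Jacobi equations with arbitrary superlinear growth in dynamic random environments}
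\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove almost sure homogenization for viscous Hamilton--Jacobi equations whose coefficients are stationary and ergodic in space-time. The diffusion matrix may be random and degenerate, and the convex Hamiltonian may grow at any superlinear rate. For such diffusions, homogenization was known when the Hamiltonian grows like $|p|^\gamma$ with $\gamma>2$. The proof, which also covers fully nonlinear Bellman equations, rests on a Harnack inequality that needs no ellipticity. An example shows that superlinearity cannot be weakened to coercivity, even when the diffusion matrix is the identity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\ep\to0$, of the solution $u^\ep=u^\ep(x,t,\om)$ of
\begin{equation}\label{HJ}
\left\{
\begin{aligned}
&u^\ep_t-\ep\tr\Big(A\Big(\frac x\ep,\frac t\ep,\om\Big)D^2u^\ep\Big)+H\Big(Du^\ep,\frac x\ep,\frac t\ep,\om\Big)=0&&\text{in }\R^n\times(0,\infty),\\
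&u^\ep(\cdot,0,\om)=u_0\in{\rm BUC}(\R^n).
\end{aligned}
\right.
\end{equation}
The coefficients are stationary and ergodic in $(x,t)$. The matrix $A=\sigma\sigma^T$ may be degenerate, with $\sigma$ bounded and Lipschitz in $x$. The Hamiltonian is continuous, convex in $p$ and bounded for bounded $p$. Our only requirement on its growth is
\begin{equation}\label{superlinear}
H(p,x,t,\om)/|p|\to\infty\quad\text{as }|p|\to\infty,\ \text{uniformly in }(x,t,\om).
\end{equation}
The main result, Theorem \ref{t.main}, provides a deterministic convex function $\ol H$ such that, almost surely, $u^\ep$ converges locally uniformly to the solution of
\begin{equation}\label{eff}
\ol u_t+\ol H(D\ol u)=0
\end{equation}
with the same initial datum. Here $u^\ep$ is the maximal viscosity solution. It always exists, and it is the unique solution whenever \eqref{HJ} has a comparison principle.

Periodic homogenization of Hamilton--Jacobi equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV} and Evans \cite{Ev}. In random media that do not depend on time, convex first order equations were homogenized by Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT}, and convex viscous equations by Lions and Souganidis \cite{LS} and Kosygina, Rezakhanlou and Varadhan \cite{KRV}. An approach through the metric problem was developed by Armstrong and Souganidis \cite{AS1,AS2} and Armstrong and Tran \cite{AT1}. Without convexity homogenization can fail; see Ziliotto \cite{Z}, Feldman and Souganidis \cite{FS}, Feldman, Fermanian and Ziliotto \cite{FFZ} and, for viscous quasiconvex equations, Jin \cite{Jin}.

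When the medium depends on time, the uniform Lipschitz bounds behind much of this theory are lost. Kosygina and Varadhan \cite{KV} treated the case in which $A$ is a constant positive multiple of the identity, and Schwab \cite{Sch} the case $A=0$, both under growth conditions of power type. Bakhtin and Dow \cite{BD} studied the differentiability of the effective Lagrangian in dynamic media. The work closest to ours is that of Jing, Souganidis and Tran \cite{JST}, who allow a random and degenerate $A$ and assume that
\begin{equation}\label{power}
C^{-1}|p|^\gamma-C\le H(p,x,t,\om)\le C(|p|^\gamma+1)
\end{equation}
for some $\gamma>2$. To our knowledge, this has remained the best result for variable $A$.

We extend the homogenization theorem of \cite{JST} in three ways. First, every $\gamma>1$ is allowed in \eqref{power}. This includes the quadratic Hamiltonians of large deviation theory; see Corollary \ref{c.ldp}. Second, the growth need not be of power type, and the upper and lower bounds need not be related. For example, $H$ may behave like $|p|\log(1+|p|)$, like $e^{|p|}$, or like $|p|^{\gamma(x,t,\om)}$ with $1<\gamma_-\le\gamma\le\gamma_+<\infty$. Third, the diffusion may be controlled, so that the equation is fully nonlinear.

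Condition \eqref{superlinear} cannot be replaced by coercivity. In Theorem \ref{t.counter} we construct $H=a(x,t,\om)|p|$, with $a$ between any two prescribed positive constants, for which homogenization fails with every admissible diffusion. For first order equations such Hamiltonians do homogenize if $a$ is also periodic in space \cite{JST2}. When $A=0$, the failure is essentially contained in the work of Bakhtin and Li \cite{BL}, who built on Chaika and Krishnan \cite{CK} to find ergodic velocity fields without an asymptotic speed. Our example, like theirs and like that of \cite{Z}, uses a hierarchy of long corridors. The new point is that it withstands diffusion.

Superquadratic growth has two roles in \cite{JST}. It makes the fundamental solution of \cite{LS} finite, and it gives the H\"older estimates of Cannarsa and Cardaliaguet \cite{CC} and Cardaliaguet and Silvestre \cite{CS}. Neither is available here. In place of the fundamental solution we start the equation from a cone and measure how far the solution rises above a second cone. This \emph{penalized cost} is subadditive, and its averaging requires no regularity theory. It is, however, a supremum over space, so it could miss points at which the solution is exceptionally low. We exclude this with the Harnack inequality
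\[
w(x,t)\le K\big(w(y,t)+|x-y|\big),
\]
where $w\ge0$ is the gap between a solution and a smooth function below it, and $K$ does not depend on $\ep$. The inequality is applied at the points of differentiability of a candidate for $\ol H$. The idea of exploiting differentiability of a limiting convex function comes from \cite{AS1,AS2,AT1,JST}.

Section \ref{s.setting} contains the assumptions and the statements. The penalized cost is averaged in Section \ref{s.cost}, the Harnack inequality is proved in Section \ref{s.harnack}, and the main theorem in Section \ref{s.proof}. Section \ref{s.last} treats large deviations and the counterexample.

\subsection*{Notations}
We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $\ell_p(x)=p\cdot x$. We set $\jb{x}_\ep=(\ep^2+|x|^2)^{1/2}$ and $\jb{x}=\jb{x}_1$, so that $|D\jb{\cdot}_\ep|\le1$ and $0\le\ep D^2\jb{\cdot}_\ep\le Id$. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ the operator norm. ${\rm UC}(\R^n)$ is the space of uniformly continuous functions and ${\rm BUC}(\R^n)$ consists of its bounded elements. Subsolutions and supersolutions are meant in the viscosity sense \cite{CIL} and are, respectively, upper and lower semicontinuous. Throughout, $\ep\in(0,1]$, and $\om$ is often omitted.

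\section{Assumptions, the penalized cost, and the main results}\label{s.setting}

\subsection{The setting and the assumptions}
Let $(\Om,\cF,\bP)$ be a probability space with a jointly measurable, measure preserving and ergodic action $\{\tau_{(x,t)}\}$ of $\R^{n+1}$. Let $\cA$ be a compact metric space. For $\alpha\in\cA$ we are given an $n\times d$ matrix $\sigma_\alpha(x,t,\om)$ and a real function $H_\alpha(p,x,t,\om)$. With $A_\alpha=\sigma_\alpha\sigma_\alpha^T$, we consider
\begin{equation}\label{E}
u_t+\max_{\alpha\in\cA}\Big\{-\ep\tr\Big(A_\alpha\Big(\frac x\ep,\frac t\ep,\om\Big)D^2u\Big)+H_\alpha\Big(Du,\frac x\ep,\frac t\ep,\om\Big)\Big\}=0.
\end{equation}
This is the equation in \eqref{HJ} when $\cA$ is a single point. We refer to the following conditions together as (A).
\begin{enumerate}
\item[(A1)] $\sigma$ and $H$ are measurable in $\om$, jointly continuous in the other variables, and stationary:
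\[
(\sigma_\alpha,H_\alpha(p,\cdot))(x+y,t+s,\om)=(\sigma_\alpha,H_\alpha(p,\cdot))(x,t,\tau_{(y,s)}\om).
\]
\item[(A2)] For some $\Lambda\ge0$, $|\sigma_\alpha|\le\Lambda$ and $|\sigma_\alpha(x,t,\om)-\sigma_\alpha(y,t,\om)|\le\Lambda|x-y|$.
\item[(A3)] $H_\alpha$ is convex in $p$.
\item[(A4)] There are nondecreasing $G,\Gamma:[0,\infty)\to[0,\infty)$ such that, for all $M\ge0$,
\begin{equation}\label{growth}
M|p|-\Gamma(M)\le H_\alpha(p,x,t,\om)\le G(|p|).
\end{equation}
\end{enumerate}
Condition (A4) says exactly that $H$ is bounded for bounded $p$ and satisfies \eqref{superlinear}, uniformly in $\alpha$. Condition (A2) adds nothing to the setting of \cite{JST}. The bound on $\sigma$ is used there as well, and the Lipschitz constant of a stationary field is almost surely constant by ergodicity.

We use the parabolic theorem on sums \cite[Theorem 8.3]{CIL} in the following form. Let $u_1,u_2$ be subsolutions of equations $u_t+F_i(D^2u,Du,x,t)=0$ with $F_i$ continuous. Suppose that $u_1(x,t)+u_2(y,t)-\phi(x,y,t)$ has an interior local maximum at a point near which $\phi$ is smooth. Then, for each $\iota>0$, there are $(b_1,D_x\phi,X_1)\in\ol{\mathcal P}^{2,+}u_1(x,t)$ and $(b_2,D_y\phi,X_2)\in\ol{\mathcal P}^{2,+}u_2(y,t)$ at that point with
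\begin{equation}\label{sums}
b_1+b_2=\phi_t,\qquad \begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le D^2_{(x,y)}\phi+\iota\,Id.
\end{equation}

\subsection{The maximal solution}
Let $L_\alpha(v,x,t)=\sup_p\,(p\cdot v-H_\alpha(p,x,t))$. By (A4), for bounded $v$ the supremum may be restricted to a bounded set. Hence $L$ is continuous, and $L_\alpha\le\Gamma(|v|)$. For $N\in\N$ put
\[
H^N_\alpha(p,x,t)=\max_{|v|\le N}\big(p\cdot v-L_\alpha(v,x,t)\big).
\]
These functions are $N$-Lipschitz in $p$, increase to $H_\alpha$ locally uniformly, and satisfy \eqref{growth} for $M\le N$. We write $(E_N)$ for equation \eqref{E} with $H^N$ in place of $H$, and we set
\[
C_M=\Lambda^2M+G(M)+\Gamma(0).
\]

\begin{lemma}\label{l.basic}
Assume {\upshape(A)}.

\noindent{\upshape(i)} Let $U$ be a ball or $\R^n$. A subsolution and a supersolution of $(E_N)$ in $U\times(s,T)$ that grow at most linearly and are ordered on the parabolic boundary are ordered in $U\times(s,T)$.

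\noindent{\upshape(ii)} Convex combinations of continuous subsolutions of $(E_N)$ are subsolutions.

\noindent{\upshape(iii)} For $g\in{\rm UC}(\R^n)$ and $s\in\R$, $(E_N)$ has a unique continuous solution $S^\ep_N(t,s)g(x)$, $t\ge s$, of at most linear growth that equals $g$ at time $s$. It is measurable in $\om$. The map $g\mapsto S^\ep_N(t,s)g$ preserves order, commutes with adding constants, and is concave.

\noindent{\upshape(iv)} If $g$ is $M$-Lipschitz, then
\begin{equation}\label{b.lip}
|S^\ep_N(t,s)g-g|\le M\ep+C_M(t-s).
\end{equation}
If $g\in C^2$, $|Dg|\le M$ and $\ep\|D^2g\|\le M$, then, for $s,s'\le t$,
\begin{equation}\label{b.smooth}
|S^\ep_N(t,s)g-g|\le C_M(t-s),\qquad |S^\ep_N(t,s)g-S^\ep_N(t,s')g|\le C_M|s-s'|.
\end{equation}
Finally, for $0\le M\le N$,
\begin{equation}\label{b.lin}
-G(|p|)(t-s)\le S^\ep_N(t,s)\ell_p-\ell_p\le(\Gamma(M)-M|p|)(t-s).
\end{equation}
\end{lemma}

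\begin{proof}
On compact sets of $(x,t)$, $H^N_\alpha(p,\cdot,\cdot)$ has a modulus of continuity independent of $p$ and $\alpha$. With (A2), this gives the structure condition \cite[(3.14)]{CIL}, and (i) in a ball is the comparison theorem of \cite[Section 8]{CIL}. The operator is Lipschitz in $(D^2u,Du)$. So, for a suitable $C$ and all $\beta>0$, adding $\beta e^{C(t-s)}(1+|x|^2)$ preserves supersolutions. This reduces the case of $\R^n$ to that of a ball.

A function is a subsolution of $(E_N)$ if and only if, for all $\alpha$ and $|v|\le N$,
\begin{equation}\label{linear}
u_t-\ep\tr\big(A_\alpha(x/\ep,t/\ep)D^2u\big)+v\cdot Du\le L_\alpha(v,x/\ep,t/\ep).
\end{equation}
Let $u_1,u_2$ be continuous subsolutions and $\lambda\in(0,1)$. Suppose that $\lambda u_1+(1-\lambda)u_2-\varphi$ has a strict local maximum at $(x_0,t_0)$, with $\varphi$ smooth. Then
\[
\lambda u_1(x,t)+(1-\lambda)u_2(y,t)-\varphi(x,t)-|x-y|^2/(2\delta)
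\]
has local maximum points that tend to $(x_0,x_0,t_0)$ as $\delta\to0$, with $|x-y|^2/\delta\to0$. At these points \eqref{sums} and (A2) give
\[
\tr\big(A_\alpha(\tfrac x\ep,\tfrac t\ep)X_1+A_\alpha(\tfrac y\ep,\tfrac t\ep)X_2\big)\le\tr\big(A_\alpha(\tfrac x\ep,\tfrac t\ep)D^2\varphi\big)+\frac{\Lambda^2|x-y|^2}{\ep^2\delta}+2\Lambda^2\iota .
\]
Add the inequalities \eqref{linear} for $u_1$ and $u_2$ with weights $\lambda$ and $1-\lambda$, and let $\iota,\delta\to0$. This gives \eqref{linear} for $\varphi$ at $(x_0,t_0)$, and proves (ii).

If $g$ is $M$-Lipschitz, $y\in\R^n$ and $\delta>0$, then
\begin{equation}\label{barrier}
g(y)\pm\Big(M\jb{x-y}_\delta+\big(\ep\Lambda^2M/\delta+G(M)+\Gamma(0)\big)(t-s)\Big)
\end{equation}
are a supersolution and a subsolution. With these barriers and (i), Perron's method gives the solution, and $\delta=\ep$ gives \eqref{b.lip}. General $g$ are uniform limits of Lipschitz ones. The properties of the map $g\mapsto S^\ep_N(t,s)g$ follow from (i) and (ii). By uniqueness and stability, the solution depends continuously on $(\sigma,H^N)$ for locally uniform convergence, so it is measurable in $\om$.

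The first bound in \eqref{b.smooth} follows by comparison with $g\pm C_M(t-s)$. The second follows from the first by comparison from time $\max(s,s')$ on. Comparison with affine functions gives \eqref{b.lin}.
\end{proof}

The solutions decrease as $N$ increases, and we define
\[
S^\ep(t,s)g=\inf_N S^\ep_N(t,s)g=\lim_{N\to\infty}S^\ep_N(t,s)g .
\]
This map also preserves order, commutes with constants, is concave, and satisfies \eqref{b.lip}--\eqref{b.lin}. The function $u=S^\ep(\cdot,s)g$ is upper semicontinuous and, by \eqref{barrier}, takes its initial value continuously. The half-relaxed limits of the sequence $S^\ep_N(\cdot,s)g$ are $u$ and its lower semicontinuous envelope $u_*$. So $u$ is a subsolution of \eqref{E} and $u_*$ is a supersolution \cite[Section 6]{CIL}.

Every subsolution of \eqref{E} is a subsolution of each $(E_N)$. If it grows at most linearly and lies below $g$ at time $s$, it therefore lies below $u$. We call $u$ the \emph{maximal solution}. When \eqref{E} has a comparison principle, as is taken to be the case in \cite{JST}, $u$ is continuous and is the only solution. If uniqueness fails, we make no claim about other solutions.

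The following criterion is of a standard kind (compare \cite{AT2}). It is used only for Corollary \ref{c.ldp}.

\begin{lemma}\label{l.unique}
Assume {\upshape(A)} and that \eqref{power} holds for some $\gamma>1$, uniformly in $\alpha$. Assume that on each bounded set of $(x,y,t)$ there is a modulus $\varpi$ with
\[
|H_\alpha(p,x,t)-H_\alpha(p,y,t)|\le\varpi(|x-y|)(1+|p|^\gamma).
\]
Then \eqref{E} has a comparison principle for bounded subsolutions and supersolutions.
\end{lemma}

\begin{proof}
If $v\in\partial_pH_\alpha(p)$, then $p\cdot v\ge H_\alpha(p)-H_\alpha(0)$, so $|v|\ge c|p|^{\gamma-1}$ for large $|p|$. The upper bound in \eqref{power} then gives $L_\alpha(v)\ge c'(1+|p|^\gamma)-C'$ for all $p$, with $c'>0$. Hence, for $\lambda\in(0,1)$,
\[
\lambda H_\alpha(p/\lambda)\ge p\cdot v-\lambda L_\alpha(v)\ge H_\alpha(p)+(1-\lambda)\big(c'(1+|p|^\gamma)-C'\big).
\]
Let $u$ and $w$ be a bounded subsolution and supersolution with $u\le w$ at time $s$. The function $\zeta=-\jb{x}_\ep-C_1(t-s)$ is a smooth subsolution. For $C''$ large and independent of $\lambda$,
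\[
u_\lambda=\lambda\big(\lambda u+(1-\lambda)\zeta\big)-(1-\lambda)C''(1+t-s)
\]
is a subsolution for the Hamiltonians $H_\alpha+c'(1-\lambda)(1+|p|^\gamma)$. It lies below $w$ at time $s$ and for large $|x|$. The added term absorbs $\varpi(|x-y|/\ep)(1+|p|^\gamma)$ once $|x-y|$ is small. So the doubling argument of \cite[Section 8]{CIL} in a large ball gives $u_\lambda\le w$. Let $\lambda\to1$.
\end{proof}

\subsection{The penalized cost}
Fix $p\in\R^n$ and $K\in\N$, and consider the tilted cones
\[
\psi^\ep_y(z)=p\cdot z+K\jb{z-y}_\ep .
\]
For $s\le t$ we define
\begin{equation}\label{defM}
\cM^\ep_N(x,t,y,s)=\sup_{z\in\R^n}\big(S^\ep_N(t,s)\psi^\ep_y(z)-\psi^\ep_x(z)\big),\qquad
\cM^\ep=\inf_N\cM^\ep_N=\lim_{N\to\infty}\cM^\ep_N .
\end{equation}
The dependence on $p$ and $K$ is not displayed. In the language of control, the cones penalize the distance to the two endpoints, and the diffusion is not required to hit them.

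\subsection{Main theorems}
We begin with the long time average of the penalized cost.

\begin{theorem}\label{t.cost}
Assume {\upshape(A)}. There are an event $\widetilde\Om$ of probability one and deterministic numbers $\mu(p,q,K)$ such that, for all $\om\in\widetilde\Om$, $p,q\in\R^n$, $K\in\N$ and $R>0$,
\begin{equation}\label{costlim}
\lim_{\ep\to0}\ \sup_{|y|\le R,\ -R\le s\le t\le R}\big|\cM^\ep(y+(t-s)q,t,y,s,\om)-(t-s)\mu(p,q,K)\big|=0.
\end{equation}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{t.main}
Assume {\upshape(A)}. There is a deterministic convex function $\ol H:\R^n\to\R$, satisfying the bounds \eqref{growth}, with the following property. For all $\om\in\widetilde\Om$, $u_0\in{\rm BUC}(\R^n)$ and $s\in\R$, the maximal solution $u^\ep=S^\ep(\cdot,s)u_0$ of \eqref{E} converges as $\ep\to0$, locally uniformly in $\R^n\times[s,\infty)$, to the solution $\ol u$ of \eqref{eff} with $\ol u(\cdot,s)=u_0$. Moreover, for all $\om\in\widetilde\Om$ and $p\in\R^n$,
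\begin{equation}\label{formula}
\ol H(p)=-\lim_{t\to\infty}\frac1t\,S^1(t,0)\ell_p(0).
\end{equation}
\end{theorem}

The quadratic case gives a quenched large deviation principle. For $A$ a constant multiple of the identity, this goes back to \cite{KV}.

\begin{corollary}\label{c.ldp}
Let $\sigma$, independent of $\alpha$, and a vector field $b$ satisfy the conditions imposed on $\sigma$ in {\upshape(A1)} and {\upshape(A2)}, and let $\sigma\sigma^T$ be uniformly positive definite. Let $B$ be a Brownian motion and
\[
dX_t=b(X_t,t,\om)\,dt+\sqrt2\,\sigma(X_t,t,\om)\,dB_t,\qquad X_0=0 .
\]
For almost every $\om$, the laws of $X_T/T$ satisfy, as $T\to\infty$, a large deviation principle with speed $T$ and a deterministic, convex, good rate function.
\end{corollary}

The last result shows that Theorem \ref{t.main} is false for coercive Hamiltonians of linear growth.

\begin{theorem}\label{t.counter}
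Let $n\ge1$ and $0<c_0<c_1$. Put $c_k=c_0$ for even $k$ and $c_k=c_1$ for odd $k$. There are an ergodic system, a stationary and uniformly Lipschitz field $a:\R^{n+1}\times\Om\to[c_0,c_1]$, and a deterministic sequence $\ep_k\to0$ with the following property. Let $H=a(x,t,\om)|p|$ and $u_0(x)=\tanh x_1$, and let $\sigma$ be any field satisfying {\upshape(A1)} and {\upshape(A2)}, for instance $\sigma=Id$. Then, almost surely, the solution of \eqref{HJ} satisfies
\[
u^{\ep_k}(x,t,\om)-\tanh(x_1-c_kt)\to0\quad\text{locally uniformly as }k\to\infty .
\]
In particular, $u^\ep(0,1,\cdot)$ does not converge, even in law.
\end{theorem}

\section{The long time behavior of the penalized cost}\label{s.cost}

Uniqueness for $(E_N)$ gives the scaling and stationarity relations
\begin{equation}\label{scaling}
\begin{gathered}
\cM^\ep(x,t,y,s,\om)=\ep\,\cM^1(x/\ep,t/\ep,y/\ep,s/\ep,\om),\\
\cM^1(x+z,t+r,y+z,s+r,\om)=\cM^1(x,t,y,s,\tau_{(z,r)}\om).
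\end{gathered}
\end{equation}

\begin{lemma}\label{l.M}
Assume {\upshape(A)} and let $C=C_{|p|+K}$. The function $\cM^\ep(x,t,y,s)$ is $K$-Lipschitz in $x$ and in $y$, and $C$-Lipschitz in $s$. For $s\le r\le t$,
\begin{gather}
|\cM^\ep(x,t,y,s)|\le K|x-y|+C(t-s),\label{Mbound}\\
\cM^\ep(x,t,y,s)\le\cM^\ep(x,t,z,r)+\cM^\ep(z,r,y,s).\label{subadd}
\end{gather}
As a function of $p\in B_R(0)$, it is Lipschitz with constant $2C_{R+1+K}(t-s)$.
\end{lemma}

\begin{proof}
It suffices to prove these facts for $\cM^\ep_N$. The Lipschitz bounds in $x,y,s$ and \eqref{Mbound} follow from $|\psi^\ep_x-\psi^\ep_y|\le K|x-y|$ and \eqref{b.smooth}. By definition, $S^\ep_N(r,s)\psi^\ep_y\le\psi^\ep_z+\cM^\ep_N(z,r,y,s)$. Comparison from time $r$ on gives
\[
S^\ep_N(t,s)\psi^\ep_y\le S^\ep_N(t,r)\psi^\ep_z+\cM^\ep_N(z,r,y,s)\le\psi^\ep_x+\cM^\ep_N(x,t,z,r)+\cM^\ep_N(z,r,y,s),
\]
which is \eqref{subadd}. Finally, $p\mapsto S^\ep_N(t,s)\psi^\ep_y(z)-\psi^\ep_y(z)$ is concave, and its absolute value is at most $C_{R+1+K}(t-s)$ on $B_{R+1}(0)$. It thus has the stated Lipschitz constant on $B_R(0)$, while $\psi^\ep_y-\psi^\ep_x$ does not depend on $p$.
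\end{proof}

In Step 2 below we pass from one vertex to all vertices by the ergodic theorem argument used in \cite{KRV,AS2,JST}.

\begin{proof}[Proof of Theorem \ref{t.cost}]
By Lemma \ref{l.M}, the function $\cM^\ep(y+(t-s)q,t,y,s)$ in \eqref{costlim} is locally Lipschitz in $(p,q)$, uniformly in the other variables. So it is enough to consider rational $p$ and $q$, and we may fix $p,q,K$.

\emph{Step 1: the vertex $(0,0)$.} Let $m(t,\om)=\cM^1(tq,t,0,0,\om)$ and $C'=K|q|+C_{|p|+K}$. By \eqref{scaling}--\eqref{subadd},
\[
|m(t,\om)|\le C't,\qquad m(t+r,\om)\le m(t,\om)+m(r,\tau_{(tq,t)}\om).
\]
Kingman's subadditive ergodic theorem \cite{K} shows that $m(t,\om)/t$ converges almost surely along the integers. Since $m(t,\om)-C't$ is nonincreasing, it converges along the reals as well. For $t\ge|s|$, Lemma \ref{l.M} gives
\[
|m(t,\tau_{(y,s)}\om)-m(t+s,\om)|\le K|y-sq|+K|y|+C'|s| .
\]
Hence $\limsup_{t\to\infty}m(t,\om)/t$ is invariant under all shifts, and it is almost surely equal to a constant $\mu=\mu(p,q,K)$.

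\emph{Step 2: all vertices.} Fix a rational $\delta\in(0,1)$. By Step 1, for large $T$ the event
\[
E=\{\om:\ |m(t,\om)-t\mu|\le\delta t+T\ \text{ for all }t\ge0\}
\]
has positive probability. It is measurable because, by the monotonicity above, rational $t$ suffice. By the multiparameter ergodic theorem \cite[Theorem 7.2]{JKO}, for almost every $\om$ the functions $(y,s)\mapsto\mathbf 1_E(\tau_{(y/\ep,s/\ep)}\om)$ converge weakly in $L^1_{\rm loc}$ to $\bP(E)>0$.

Fix such an $\om$ and $R>0$. Each cube of a fixed fine grid covering a bounded set contains, for small $\ep$, a point at which this indicator equals one. Thus, for small $\ep$ and all $|y|,|s|\le R$, there is $(y',s')$ with
\[
|y-y'|\le\delta,\qquad s-\delta\le s'\le s,\qquad \om':=\tau_{(y'/\ep,s'/\ep)}\om\in E .
\]
For $s\le t\le R$, Lemma \ref{l.M} shows that $\cM^\ep(y+(t-s)q,t,y,s,\om)$ is within $(2K+C')\delta$ of
\[
\cM^\ep(y'+(t-s')q,t,y',s',\om)=\ep\,m\big((t-s')/\ep,\om'\big).
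\]
This in turn is within $(2R+1+|\mu|)\delta+\ep T$ of $(t-s)\mu$. Let $\ep\to0$ and then $\delta\to0$.
\end{proof}

\section{A Harnack inequality}\label{s.harnack}

The next estimate is where superlinearity is essential. We double the variables with a conical penalty, as in the Lipschitz estimates of \cite{IL,AT2}, but we give the two copies of the solution very different weights. The subsolution is then tested with a gradient of size $K$, and the supersolution with a gradient of size one. As a result, no bound on the time derivative and no modulus of continuity of $H$ are needed.

\begin{proposition}\label{p.harnack}
Assume {\upshape(A)}. For each $M\ge1$ there is $K_0(M)\ge1$, depending only on $M,\Lambda,G$ and $\Gamma$, with the following property. Let $K,N\ge K_0(M)$, with $K$ real, and let $u=S^\ep_N(\cdot,s)g$ with $g$ Lipschitz. Let $\chi\in C^2(\R^n\times[s,T])$ satisfy
\[
|\chi_t|\le M,\qquad|D\chi|\le M,\qquad\ep\|D^2\chi\|\le M .
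\]
Suppose that $w=u-\chi$ is nonnegative on $\R^n\times[s,T]$ and that $w(\cdot,s)$ is $K$-Lipschitz. Then
\begin{equation}\label{harnack}
w(x,t)\le K\big(w(y,t)+|x-y|\big)\qquad\text{for all }x,y\in\R^n,\ t\in[s,T].
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
c=(1+\Lambda^2)M,\qquad M'=G(M+2)+c+2\Lambda^2+1,\qquad K_0=M'(1+M)+\Gamma(M')+c+2 .
\]
Suppose that \eqref{harnack} fails. By continuity it fails at some $t<T$. So, for all small $\beta\in(0,1)$, the function $\Phi=w(x,t)-Kw(y,t)-\phi(x,y,t)$, where
\[
\phi(x,y,t)=K|x-y|+\beta\big(\jb{x}+\jb{y}\big)+\frac{\beta}{T-t},
\]
has a positive supremum over $\R^n\times\R^n\times[s,T)$. Since $w\ge0$ and $K\ge1$,
\[
w(x,t)-Kw(y,t)-K|x-y|\le w(x,t)-w(y,t)-K|x-y| .
\]
The right side is nonpositive if $t=s$ or $x=y$. It is bounded above, because $w(\cdot,t)-w(\cdot,s)$ is bounded by \eqref{b.lip} and the bound on $\chi_t$. Hence $\Phi$ attains its maximum at a point $(x,y,t)$ with $s<t<T$ and $x\ne y$, and $\phi$ is smooth near this point.

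Apply \eqref{sums} with $u_1=w$ and $u_2=-Kw$. We have
\[
b_1+b_2>0,\qquad |D_x\phi|\ge K-1,\qquad |D_y\phi|\le2K .
\]
The triple $-K^{-1}(b_2,D_y\phi,X_2)$ belongs to $\ol{\mathcal P}^{2,-}w(y,t)$. Since $w+\chi$ is a supersolution, the upper bound in \eqref{growth} gives an $\alpha\in\cA$ such that
\begin{equation}\label{h.super}
b_2-\ep\tr\big(A_\alpha(y/\ep,t/\ep)X_2\big)\le K\big(G(M+2)+c\big).
\end{equation}
Since $w+\chi$ is a subsolution and $M'\le K_0\le N$, the lower bound in \eqref{growth} gives, for the same $\alpha$,
\begin{equation}\label{h.sub}
b_1-\ep\tr\big(A_\alpha(x/\ep,t/\ep)X_1\big)+M'(K-1-M)\le\Gamma(M')+c .
\end{equation}

Write $\sigma_1=\sigma_\alpha(x/\ep,t/\ep)$ and $\sigma_2=\sigma_\alpha(y/\ep,t/\ep)$. Using each bound in (A2) once, we get $\ep|\sigma_1-\sigma_2|^2\le2\Lambda^2|x-y|$. Test the matrix inequality in \eqref{sums} on the pairs of corresponding columns of $\sigma_1$ and $\sigma_2$, and sum. If $\beta$ and $\iota$ are small, this gives
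\[
\ep\tr\big(\sigma_1\sigma_1^TX_1+\sigma_2\sigma_2^TX_2\big)\le\frac{\ep K|\sigma_1-\sigma_2|^2}{|x-y|}+2\ep\Lambda^2(\beta+\iota)\le2\Lambda^2K+1 .
\]
Adding \eqref{h.super} and \eqref{h.sub}, we obtain
\[
M'(K-1-M)\le K(M'-1)+\Gamma(M')+c+1 .
\]
This says that $K\le K_0-1$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{t.main}}\label{s.proof}

Throughout this section we assume (A) and fix $\om\in\widetilde\Om$. We first define a candidate $\wH$, which might depend on $\om$, as the best constant in a lower bound for linear data. We then use Proposition \ref{p.harnack} to show that it gives an upper bound as well.

\subsection{The lower bound}
Let
\[
v^\ep_p(x,t,s)=S^\ep(t,s)\ell_p(x)-p\cdot x,\qquad\Delta_R=\{(x,t,s):|x|\le R,\ -R\le s\le t\le R\}.
\]
Call $\nu\in\R$ \emph{admissible for $p$} if
\begin{equation}\label{adm}
\liminf_{\ep\to0}\ \inf_{\Delta_R}\big(v^\ep_p(x,t,s)+\nu(t-s)\big)\ge0\qquad\text{for every }R>0.
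\end{equation}
By \eqref{b.lin}, $G(|p|)$ is admissible, and every admissible $\nu$ satisfies $\nu\ge M|p|-\Gamma(M)$ for all $M$. The admissible numbers thus form a closed half-line $[\wH(p),\infty)$, and $\wH$ satisfies \eqref{growth}. Since $v^\ep_p$ is concave in $p$, the function $\wH$ is convex.

Let $\wH^*$ be its Legendre transform. For Lipschitz $g$, the Hopf--Lax formula
\[
\widehat S(t)g(x)=\inf_y\big\{g(y)+t\wH^*\big((x-y)/t\big)\big\}
\]
gives the Lipschitz solution of $u_t+\wH(Du)=0$ with datum $g$. We use the classical comparison between this solution and semicontinuous subsolutions or supersolutions that stay within $Ct$ of $g$.

The next lemma is a version of the perturbed test function method of \cite{Ev}.

\begin{lemma}\label{l.lower}
Let $g$ be Lipschitz, not necessarily bounded. Let $u^\ep=S^\ep(\cdot,s)g$ and
\[
u^-(x,t)=\liminf_{\ep\to0,\ (x',t')\to(x,t)}u^\ep(x',t').
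\]
Then $u^-(\cdot,t)\ge\widehat S(t-s)g$ for all $t\ge s$.
\end{lemma}

\begin{proof}
By \eqref{b.lip}, $|u^--g|\le C(t-s)$. So it suffices to show that $u^-$ is a supersolution of $u_t+\wH(Du)=0$. Let $\varphi$ be smooth, and let $u^--\varphi$ have a local minimum, equal to zero, at $(x_0,t_0)$ with $t_0>s$. Denote by $\varphi_0$, $p$ and $b$ the values of $\varphi$, $D\varphi$ and $\varphi_t$ at this point.

Fix $\lambda\in(0,1)$ and put $R=2(\Gamma(0)+|b|+1)/(1-\lambda)$. For small $h>0$, let $t_1=t_0-h$ and $Q=B_{Rh}(x_0)\times(t_1,t_0+h)$. By compactness, $u^\ep\ge\varphi-h^2$ on $\ol Q$ for small $\ep$. Taylor's formula then gives a constant $C'$, independent of $h$, such that for small $\ep$ and all $N$
\begin{equation}\label{taylor}
S^\ep_N(t,s)g(x)\ge k+p\cdot(x-x_0)+b(t-t_1)\quad\text{on }\ol Q,\qquad k:=\varphi_0-bh-C'h^2 .
\end{equation}
The function $-\jb{x-x_0}_\ep-C_1(t-t_1)$ is a subsolution of $(E_N)$. By Lemma \ref{l.basic}(ii), so is
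\[
W(x,t)=k-p\cdot x_0+\lambda S^\ep_N(t,t_1)\ell_{p/\lambda}(x)-(1-\lambda)\big(\jb{x-x_0}_\ep+C_1(t-t_1)\big).
\]
By \eqref{b.lin} with $M=0$,
\[
W(x,t)\le k+p\cdot(x-x_0)+\Gamma(0)(t-t_1)-(1-\lambda)|x-x_0| .
\]
In view of \eqref{taylor} and the choice of $R$, we have $W\le S^\ep_N(\cdot,s)g$ on the parabolic boundary of $Q$, and hence in $Q$.

Let $N\to\infty$, and evaluate along a sequence that realizes $u^-(x_0,t_0)=\varphi_0$. Since $\wH(p/\lambda)$ is admissible for $p/\lambda$, we find
\[
\varphi_0\ge\varphi_0-bh-C'h^2-\lambda h\wH(p/\lambda)-(1-\lambda)C_1h .
\]
Divide by $h$, let $h\to0$ and then let $\lambda\to1$. This gives $b+\wH(p)\ge0$.
\end{proof}

\subsection{The identification of $\wH$}
Since $\ell_p\le\psi^\ep_{-q}$, taking $z=0$ in \eqref{defM} gives $v^\ep_p(0,1,0)\le K\ep+\cM^\ep(0,1,-q,0)$. Therefore, for all $p,q$ and $K$,
\begin{equation}\label{easy}
-\wH(p)\le\liminf_{\ep\to0}v^\ep_p(0,1,0)\le\limsup_{\ep\to0}v^\ep_p(0,1,0)\le\mu(p,q,K).
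\end{equation}
The main step of the proof is the reverse inequality.

\begin{proposition}\label{p.key}
Let $\wH$ be differentiable at $p$, let $q=D\wH(p)$, and let $K$ be an integer with $K\ge K_0(M)$, where $M=|p|+|\wH(p)|+1$. Then $\mu(p,q,K)=-\wH(p)$.
\end{proposition}

\begin{proof}
Fix $\eta,\kappa>0$.

\emph{Step 1: points at which the lower bound is almost attained.} The number $\wH(p)-\eta$ is not admissible. So there are $R,c>0$, $\ep_j\to0$ and $(x_j,t_j,s_j)\in\Delta_R$ with
\[
v^{\ep_j}_p(x_j,t_j,s_j)+(\wH(p)-\eta)(t_j-s_j)\le-c .
\]
We may assume that $(x_j,t_j,s_j)\to(x_0,t_0,s_0)$. The first bound in \eqref{b.smooth} shows that $h:=t_0-s_0>0$. The second allows us to replace $s_j$ by $s_0$, with an error that tends to zero. We can thus choose $N_j\ge K_0(M)$ so large that the functionals $J_j(g)=S^{\ep_j}_{N_j}(t_j,s_0)g(x_j)$, defined for large $j$, satisfy
\begin{equation}\label{k1}
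\limsup_{j\to\infty}J_j(\ell_p)\le\theta+\eta h,\qquad\theta:=p\cdot x_0-h\wH(p).
\end{equation}

\emph{Step 2: replacing the plane by a cone.} Let $y_0=x_0-hq$, and put
\[
g^+=\ell_p+K|\cdot-y_0|,\qquad g^-=\ell_p-\kappa|\cdot-y_0| .
\]
The function $g^-$ is the minimum of the affine functions $\ell_{p+e}-e\cdot y_0$ over $|e|\le\kappa$, and the Hopf--Lax formula commutes with infima. Since $S^\ep_N\ge S^\ep$, Lemma \ref{l.lower} gives
\begin{equation}\label{k2}
\liminf_{j\to\infty}J_j(g^-)\ge\min_{|e|\le\kappa}\big(p\cdot x_0+h\,e\cdot q-h\wH(p+e)\big)=\theta-h\,r(\kappa),
\end{equation}
where
\[
r(\kappa)=\max_{|e|\le\kappa}\big(\wH(p+e)-\wH(p)-e\cdot q\big)=o(\kappa)\quad\text{as }\kappa\to0 .
\]
We have $\kappa g^++Kg^-=(K+\kappa)\ell_p$. By concavity,
\[
\kappa J_j(g^+)+KJ_j(g^-)\le(K+\kappa)J_j(\ell_p).
\]
Combining this with \eqref{k1}, \eqref{k2} and $|\psi^{\ep_j}_{y_0}-g^+|\le K\ep_j$, we get
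\begin{equation}\label{k3}
\limsup_{j\to\infty}J_j(\psi^{\ep_j}_{y_0})\le\theta+h\rho,\qquad\rho:=\frac{(K+\kappa)\eta+Kr(\kappa)}{\kappa}.
\end{equation}

\emph{Step 3: from one point to the whole space.} Let $u_j=S^{\ep_j}_{N_j}(\cdot,s_0)\psi^{\ep_j}_{y_0}$. For $\delta\in(0,1)$ set
\[
\chi(x,t)=p\cdot x-\wH(p)(t-s_0)-\delta\jb{x-x_0},\qquad w_j=u_j-\chi .
\]
Since $u_j\ge S^{\ep_j}(\cdot,s_0)\ell_p$,
\[
w_j(x,t)\ge v^{\ep_j}_p(x,t,s_0)+\wH(p)(t-s_0)+\delta\jb{x-x_0}.
\]
Let $t\in[s_0,t_0+1]$. By \eqref{b.lin}, the right side is nonnegative outside a ball that does not depend on $j$. Inside this ball it is nonnegative for large $j$, by \eqref{adm} and $\jb{\cdot}\ge1$. Moreover,
\[
w_j(\cdot,s_0)=K\jb{\cdot-y_0}_{\ep_j}+\delta\jb{\cdot-x_0}
\]
is $(K+\delta)$-Lipschitz. Proposition \ref{p.harnack}, with $K+\delta$ in place of $K$, therefore gives for large $j$ and all $x\in\R^n$
\begin{align*}
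u_j(x,t_j)&\le\chi(x,t_j)+(K+\delta)\big(|x-x_j|+w_j(x_j,t_j)\big)\\
&\le\psi^{\ep_j}_{x_j}(x)-\wH(p)(t_j-s_0)+|x_j-x_0|+(K+\delta)w_j(x_j,t_j).
\end{align*}
In the second line we used $\delta|x-x_j|\le\delta\jb{x-x_0}+|x_j-x_0|$. Since $\cM^{\ep_j}\le\cM^{\ep_j}_{N_j}$, it follows that
\[
\cM^{\ep_j}(x_j,t_j,y_0,s_0)\le-\wH(p)(t_j-s_0)+|x_j-x_0|+(K+\delta)w_j(x_j,t_j).
\]

We have $x_j-y_0-(t_j-s_0)q\to0$. By Theorem \ref{t.cost} and the Lipschitz bound in $x$, the left side tends to $h\mu(p,q,K)$. By \eqref{k3}, $\limsup_jw_j(x_j,t_j)\le h\rho+\delta$. Letting $j\to\infty$ and $\delta\to0$, and dividing by $h$, we obtain
\[
\mu(p,q,K)\le-\wH(p)+K\,\frac{(K+\kappa)\eta+Kr(\kappa)}{\kappa}.
\]
This inequality no longer involves the choices made in Step 1. Let $\eta\to0$ and then $\kappa\to0$, and combine the result with \eqref{easy}.
\end{proof}

\subsection{The upper bound and the conclusion}

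\begin{proof}[Proof of Theorem \ref{t.main}]
\emph{Step 1: $\wH$ is deterministic.} By \eqref{easy} and Proposition \ref{p.key},
\[
\wH(p)=-\inf_{q,K}\mu(p,q,K)
\]
at every point of differentiability of $\wH$, and thus for almost every $p$. The right side does not depend on $\om$. So the continuous functions $\wH$ obtained from any two elements of $\widetilde\Om$ coincide. We call this function $\ol H$.

By \eqref{easy}, $v^\ep_p(0,1,0)\to-\ol H(p)$ on a dense set of $p$. These functions of $p$ are concave and locally uniformly bounded, so the convergence holds for all $p$. After rescaling, this is \eqref{formula}.

\emph{Step 2: the subsolution property.} The maps $S^\ep$ and $\widehat S$ are contractions in the supremum norm, so we may assume that $u_0$ is bounded and Lipschitz. By \eqref{b.lip}, the $u^\ep$ are uniformly bounded on bounded time intervals, and
\[
u^+(x,t)=\limsup_{\ep\to0,\ (x',t')\to(x,t)}u^\ep(x',t')
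\]
satisfies $|u^+-u_0|\le C(t-s)$. We claim that $u^+$ is a subsolution of \eqref{eff}.

Let a smooth $\varphi$ touch $u^+$ from above at $(x_0,t_0)$, with $t_0>s$. After changing $\varphi$ away from this point, we may assume that $D\varphi$ is bounded and that $u^+\le\varphi$ on $\R^n\times[s,t_0+1]$. Let $p$ be any point of differentiability of $\ol H$, and let $q=D\ol H(p)$. Take $K$ as in Proposition \ref{p.key}, with also $K\ge\sup|D\varphi|+|p|+1$.

For $0<h<t_0-s$, put $t_1=t_0-h$ and $y=x_0-hq$. Then
\[
u^+(x,t_1)\le\varphi(y,t_1)+p\cdot(x-y)+K|x-y|,
\]
and the right side tends to infinity with $|x|$. Hence, for every $\delta>0$ and all small $\ep$,
\[
u^\ep(\cdot,t_1)\le\varphi(y,t_1)-p\cdot y+\delta+\psi^\ep_y\qquad\text{on }\R^n .
\]
Since $u^\ep$ is a subsolution of every $(E_N)$, comparison and \eqref{defM} give, for $t\ge t_1$,
\[
u^\ep(x,t)\le\varphi(y,t_1)+p\cdot(x-y)+\delta+K\ep+\cM^\ep(x,t,y,t_1).
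\]
Let $\ep\to0$ and $(x,t)\to(x_0,t_0)$, and then let $\delta\to0$. Theorem \ref{t.cost}, Lemma \ref{l.M} and Proposition \ref{p.key} yield
\[
\varphi(x_0,t_0)\le\varphi(x_0-hq,t_0-h)+h\,p\cdot q-h\ol H(p).
\]
Dividing by $h$ and letting $h\to0$, we find
\[
\varphi_t(x_0,t_0)+q\cdot\big(D\varphi(x_0,t_0)-p\big)+\ol H(p)\le0 .
\]
Now let $p\to D\varphi(x_0,t_0)$ through points of differentiability. The vectors $q$ stay bounded because $\ol H$ is locally Lipschitz, and the claim follows.

\emph{Step 3: conclusion.} Comparison and Lemma \ref{l.lower} give $u^+\le\widehat S(\cdot-s)u_0\le u^-$. Since $u^-\le u^+$, the three functions are equal. This is the asserted locally uniform convergence.
\end{proof}

\section{Large deviations and the failure of homogenization under linear growth}\label{s.last}

\begin{proof}[Proof of Corollary \ref{c.ldp}]
Let $\mathbf E$ denote expectation over the Brownian motion, with $\om$ fixed, and let $g$ be bounded and Lipschitz. For $t\in[-1,0]$ set
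\[
z^\ep(x,t)=\mathbf E\Big[\exp\big(-g(\ep X_{1/\ep})/\ep\big)\ \Big|\ X_{-t/\ep}=x/\ep\Big].
\]
This function is continuous and lies between two positive constants. It is a viscosity solution of the Kolmogorov equation $z_t=\ep\tr(AD^2z)+b\cdot Dz$, with coefficients evaluated at $(x/\ep,-t/\ep)$. So $u^\ep=-\ep\log z^\ep$ is a bounded solution of \eqref{E}, equal to $g$ at time $-1$, for the diffusion matrix $A(x,-t)$ and the Hamiltonian
\[
H(p,x,t)=A(x,-t)p\cdot p-b(x,-t)\cdot p .
\]
These coefficients satisfy (A) for the action $\tau_{(x,-t)}$, and Lemma \ref{l.unique} applies with $\gamma=2$. Hence $u^\ep$ is the maximal solution. Theorem \ref{t.main} at the point $(0,0)$ gives, on an event of probability one that does not depend on $g$,
\[
\lim_{T\to\infty}-\frac1T\log\mathbf E\big[e^{-Tg(X_T/T)}\big]=\inf_y\big(g(y)+I(y)\big),\qquad I(y):=\ol H^*(-y).
\]
The function $I$ is convex, and it has compact sublevel sets because $\ol H$ is finite. Taking $g=0$ shows that $\inf I=0$. For such a rate function, this limit for all bounded Lipschitz $g$ implies the large deviation principle \cite[Theorem 1.2.3 and Corollary 1.2.5]{DE}.
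\end{proof}

For the counterexample we use generations of thin parallel strips. The strips of generation $k$ travel at speed $c_k$, the coefficient $a$ equals $c_k$ in them, and later generations overwrite earlier ones.

\begin{proof}[Proof of Theorem \ref{t.counter}]
\emph{Step 1: the medium.} Choose $P_1\ge10^3$ and $P_{k+1}\ge P_k^4$ so that the numbers $1/P_k$ are linearly independent over $\mathbb Q$. Let $W_k=P_k^{2/3}\le P_k/10$. Equip $\Om=\prod_{k\ge1}\R/P_k\Z$ with its Haar measure and the action
\[
(\tau_{(x,t)}\om)_k=\om_k+x_1-c_kt .
\]
By the linear independence, no nontrivial character of $\Om$ is invariant. So the action is ergodic.

Let $\eta_k:\R/P_k\Z\to[0,1]$ be $W_k^{-1}$-Lipschitz, equal to $1$ on $[-W_k,W_k]$ and equal to $0$ outside $[-2W_k,2W_k]$. With $\eta_k$ evaluated at $\om_k+x_1-c_kt$, define
\[
a_0=c_0,\qquad a_k=(1-\eta_k)a_{k-1}+\eta_kc_k,\qquad a=\limsup_{k\to\infty}a_k .
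\]
These fields are stationary and take values in $[c_0,c_1]$. The Lipschitz constant of $a_k$ exceeds that of $a_{k-1}$ by at most $(c_1-c_0)(1+c_1)/W_k$. This is summable, so $a$ is uniformly Lipschitz.

Let $D_k=\{|x|\le P_k^3,\ |t|\le P_k^3\}$. The probability that $\eta_{k+1}$ is nonzero somewhere in $D_k$ is at most
\[
\frac{4W_{k+1}+2(1+c_1)P_k^3}{P_{k+1}}\le CP_{k+1}^{-1/4}.
\]
The sets $D_k$ increase. Thus, by the Borel--Cantelli lemma, almost surely $a=a_k$ on $D_k$ for all large $k$. Fix such an $\om$ and such a $k$, and represent $\om_k$ in $[0,P_k)$.

\emph{Step 2: approximate solutions.} Choose a smooth nondecreasing $f:\R\to\R$ with $f(0)=0$ and $f(\xi+P_k)=f(\xi)+P_k$, such that $f'$ is supported in $[-W_k,W_k]+P_k\Z$ and
\[
f'\le CP_k/W_k=CP_k^{1/3},\qquad|f''|\le CP_k/W_k^2=CP_k^{-1/3}.
\]
Here and below the constants do not depend on $k$. Note that $|f(\xi)-\xi|\le P_k$. Let $\ep=\ep_k=P_k^{-2}$ and
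\[
V(x,t)=\tanh\Big(\ep f\Big(\om_k+\frac{x_1-c_kt}{\ep}\Big)\Big).
\]
Then
\[
|V-\tanh(x_1-c_kt)|\le2/P_k,\qquad V_t=-c_k|DV|,\qquad\ep\|D^2V\|\le CP_k^{-1/3}.
\]
Let $Q=B_{P_k}(0)\times(0,P_k)$. At the points of $Q$ where $DV\ne0$ we have $a(x/\ep,t/\ep)=c_k$. Therefore $V_t+a(x/\ep,t/\ep)|DV|=0$ throughout $Q$.

\emph{Step 3: comparison.} We have $H^N=H$ for $N\ge c_1$. So Lemma \ref{l.basic} applies to \eqref{HJ} itself, the solution $u^\ep$ is unique, and $|u^\ep|\le1$. Since $H$ is $c_1$-Lipschitz in $p$, there is a constant $C'$, depending only on $\Lambda$ and $c_1$, such that
\[
V\pm\big(2P_k^{-1}\jb{x}+C'P_k^{-1/3}t\big)
\]
are a supersolution and a subsolution in $Q$. They enclose $u^\ep$ at $t=0$ and on $|x|=P_k$, and hence in $Q$. Consequently,
\[
|u^{\ep_k}(x,t)-\tanh(x_1-c_kt)|\le4P_k^{-1}\jb{x}+C'P_k^{-1/3}t\qquad\text{in }Q,
\]
and the theorem follows.
\end{proof}

\end{document}
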